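# Virtual group algebras: the exact degree filtration, and general linear groups over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devyatkova and Olshanski proved that the virtual group algebra of $G\wr S(\infty)$, for $G$ finite, equals the algebra given by the centralizer construction. We sharpen this to an equality in each degree, with explicit approximating sequences of least possible degree, and we reduce strong convergence to a finite-dimensional test. We also prove the degree-by-degree equality for $GL(\infty,\mathbb F_q)$ and find free generators of the resulting center.

## 1. Setting and results

We treat two cases in parallel.

* **(W)** $G$ is a finite group, $V=\mathbb N\times G$ is a free right $G$-set, and $V_n=\{1,\dots,n\}\times G$. A *subspace* is a $G$-stable subset, its *dimension* is its number of orbits, and $A+B=A\cup B$. All maps are $G$-equivariant.
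* **(L)** $V$ is the $\mathbb F_q$-space with basis $v_1,v_2,\dots$, and $V_n=\langle v_1,\dots,v_n\rangle$. All maps are linear.

Let $\Gamma_n$ be the monoid of *partial isomorphisms* of $V_n$, that is, isomorphisms between its subspaces. Its group of units $G_n$ is $G\wr S(n)$ or $GL(n,\mathbb F_q)$. Embed $G_n$ in $G_{n+1}$ by $g\mapsto g\oplus1$, and put
$$G_\infty=\bigcup_n G_n,\quad \Gamma_{m,n}=1_m\oplus\Gamma_{n-m},\quad K_{m,n}=1_m\oplus G_{n-m},\quad K_m=\bigcup_nK_{m,n}.$$
The truncation $\theta_r\gamma\in\Gamma_r$ is the restriction of $\gamma$ to $V_r\cap\gamma^{-1}V_r$. For $\gamma\in\Gamma_n$ put
$$\deg\gamma=n-\dim\operatorname{Fix}\gamma,\qquad \operatorname{cork}\gamma=n-\dim\operatorname{dom}\gamma,$$
$$\operatorname{wt}\gamma=\deg\gamma+\operatorname{cork}\gamma\ \text{ in (W)},\qquad \operatorname{wt}\gamma=\deg\gamma\ \text{ in (L)}.$$
For a linear combination, take the maximum over its support.

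Truncation does not increase the weight. In (L), this holds because $\operatorname{Fix}\theta_r\gamma=V_r\cap\operatorname{Fix}\gamma$. In (W), deleting a fixed index changes nothing, while deleting any other index lowers the degree by one and raises the corank by at most one.

**The centralizer construction.** Let $\mathcal A_m^d$ be the space of sequences $(a_n)_{n\ge m}$ such that $a_n\in\mathbb C[\Gamma_n]$ commutes with $\Gamma_{m,n}$, $\theta_na_{n+1}=a_n$, and $\operatorname{wt}a_n\le d$. Put $\mathcal A_m=\bigcup_d\mathcal A_m^d$ and $\mathcal A=\bigcup_m\mathcal A_m$. Since $\deg\le\operatorname{wt}\le2\deg$, in case (W) these are the algebras of Molev–Olshanski [MO] and Wan [Wa].

**The virtual group algebra.** Let $H_k$ be the $\ell^2$-space on the set of embeddings $V_k\to V$. As a $G_\infty\times G_k$-module,
$$H_k=\bigoplus_{\pi\in\widehat{G_k}}T^\pi\otimes\pi^*.$$
In (W), the $T^\pi$ are the irreducible tame representations used in [DO]. In (L), they are the restrictions to $G_\infty$ of the irreducible continuous unitary representations of $GL(V)$, classified by Tsankov [Ts].

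Let $Z_{m,n}^d$ be the space of elements of $\mathbb C[G_n]$ that have degree at most $d$ and commute with $K_{m,n}$. Let $\mathcal B_m^d\subset\prod_kB(H_k)$ consist of the limits of those sequences $\alpha_n\in Z_{m,n}^d$ that converge strongly in every $T^\pi$, or equivalently in every $H_k$. Put $\mathcal B_m=\bigcup_d\mathcal B_m^d$. The *virtual group algebra* is $\mathcal B=\bigcup_m\mathcal B_m$, and it contains $\mathbb C[G_\infty]$. The algebra $\mathcal A$ also embeds in $\prod_kB(H_k)$; see §2.

### Previous results

The main theorem of Devyatkova and Olshanski [DO] states that $\mathcal B_m=\mathcal A_m$ in case (W). To my knowledge it is the best previous result. Its proof approximates the generators of $\mathcal A_m$ found in [MO, Wa], using degree up to $2k$ for the $k$-th central generator. It does not determine the spaces $\mathcal B_m^d$.

In case (L), the centers of the finite group algebras have been studied, for their stability in $n$ [Me, WW, KR] and for their generators [HLS]. I know of no earlier description of $\mathcal B$ or of its center in this case.

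### New results

**Theorem A.** *In both cases, $\mathcal B_m^d=\mathcal A_m^d$ for all $m,d\ge0$. In particular, $\mathcal B=\mathcal A$ for $GL(\infty,\mathbb F_q)$.*

Thus the least degree in which $a\in\mathcal A_m$ can be approximated is exactly $\sup_n\operatorname{wt}a_n$.

**Theorem B.** *In case (W) the following hold.*

1. *For $n\ge m+d$ there are explicit linear bijections $\mathcal A_m^d\to Z_{m,n}^d$, $a\mapsto\alpha_n(a)$, with $\alpha_n(a)\to a$ strongly. Hence $\dim\mathcal B_m^d$ is the number of $K_{m,n}$-conjugacy classes of elements of degree at most $d$ in $G_n$.*
2. *A sequence $\alpha_n\in Z^d_{m,n}$ converges strongly in all $T^\pi$ if and only if $\theta_{m+d}\alpha_n$ converges in the finite-dimensional space $\mathbb C[\Gamma_{m+d}]$. In particular, weak convergence implies strong convergence.*
3. *For $S(\infty)$, the space $\mathcal B_0^d$, viewed as functions on Young diagrams, has as a basis the shifted Schur functions $s^*_\mu$ with $|\mu|+\mu_1\le d$.*

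For example, the generator $s^*_{(1^k)}$ of the center needs degree exactly $k+1$.

In case (L), let $\varphi$ run over the cuspidal irreducible representations of all the groups $GL(d_\varphi,\mathbb F_q)$, and put $q_\varphi=q^{d_\varphi}$. Write $\mathbf 1$ for the trivial character of $GL(1,\mathbb F_q)$. The set $\widehat{G_n}$ is indexed by families of partitions $\lambda=(\lambda(\varphi))$ with $\|\lambda\|=\sum_\varphi d_\varphi|\lambda(\varphi)|=n$. We normalize so that the trivial representation has $\lambda(\mathbf 1)=(n)$. Define
$$\sum_{k\ge0}\mathsf e_{k,\varphi}(\lambda)z^k=\prod_{i\ge1}\bigl(1+z\,q_\varphi^{\lambda_i(\varphi)-i}\bigr),$$
$$F_{k,\mathbf 1}(\lambda)=q^{-\|\lambda\|}\,\mathsf e_{k-1,\mathbf 1}(\lambda),\qquad F_{k,\varphi}=\mathsf e_{k,\varphi}\quad(\varphi\ne\mathbf 1).$$
We identify a function $F$ with the family of operators acting on each $T^\lambda$ by the scalar $F(\lambda)$.

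**Theorem C.** *In case (L), the center of $\mathcal B$ is $\mathcal B_0$. It is the polynomial algebra freely generated by the $F_{k,\varphi}$ with $k\ge1$, and it separates the $T^\lambda$. If $F_{k,\varphi}$ is given degree $kd_\varphi$, then $\mathcal B_0^d$ consists of the polynomials of degree at most $d$.*

We work within Olshanski's semigroup method, but use neither the main theorem of [DO] nor the structure theorems of [MO, Wa].

## 2. Matrix coefficients

A *finite map* is an isomorphism $\phi:A\to B$ between finite subspaces of $V$. For $x=\sum x(\gamma)\gamma\in\mathbb C[\Gamma_n]$ and $A,B\subset V_n$, put
$$\hat x(\phi)=\sum_{\gamma\supset\phi}x(\gamma).$$
By Möbius inversion, $\hat x$ determines $x$. Truncating $x$ corresponds to restricting $\hat x$.

Let $H_{k,n}\subset H_k$ be spanned by the embeddings into $V_n$. An element $\gamma\in\Gamma_n$ acts on it by sending the basis vector $\xi$ to $\gamma\xi$ if $\operatorname{im}\xi\subset\operatorname{dom}\gamma$, and to $0$ otherwise. The $(\xi',\xi)$ entry of $x$ is then $\hat x(\xi'\xi^{-1})$. So the action on $\bigoplus_kH_{k,n}$ is faithful.

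Fix $m$. For a finite map $\phi:A\to B$ put
$$s(\phi)=\dim(A+B+V_m)-\dim(A+V_m).$$
Call $\phi$ *balanced* if $s(\phi)=s(\phi^{-1})=0$, that is, if $A+V_m=B+V_m$.

The monoid $\Gamma_{m,n}$ is generated by $K_{m,n}$ and the partial identities $1_U$ with $V_m\subset U\subset V_n$. The latter act by diagonal matrices, and we obtain:

> **(2.1)** $x$ commutes with $\Gamma_{m,n}$ if and only if $\hat x$ is invariant under $K_{m,n}$-conjugation and is supported on balanced maps.

For $n\ge m+2k$, every $k$-dimensional finite map in $V_n$ is $K_{m,n}$-conjugate to one in $V_{m+2k}$. Hence, for $a\in\mathcal A_m$, the matrix $\hat a(\xi'\xi^{-1})$ has bounded entries. By (2.1) it has boundedly many nonzero entries in each row and column. It therefore defines a bounded operator on $H_k$, which preserves $H_{k,n}$ for $n\ge m$ and acts there as $a_n$.

Since $\deg$ is subadditive, it follows that $\mathcal A$ is an algebra under termwise operations and embeds in $\prod_kB(H_k)$. In case (W) this is the embedding of [DO]. The next lemma is the direct analogue of the first half of their proof.

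**Lemma 1.** $\mathcal B_m^d\subset\mathcal A_m^d$.

*Proof.* If $\alpha_n\in Z^d_{m,n}$ converges strongly, then $a_r=\lim_n\theta_r\alpha_n$ exists for each $r$. These elements are compatible under truncation and have weight at most $d$. The function $\hat a$ is $K_m$-invariant and gives the matrices of the limit operators.

If $s(\phi)>0$, then $\phi$ has infinitely many $K_m$-conjugates with the same domain. A column of a bounded operator is square summable, so $\hat a(\phi)=0$. The same argument with rows applies if $s(\phi^{-1})>0$. Now use (2.1). ∎

Put $t_n=n$ in (W) and $t_n=q^n$ in (L).

**Lemma 2.** *Let $\alpha_n\in Z_{m,n}^d$. Suppose that $a_r=\lim_n\theta_r\alpha_n$ exists for every $r$, and that for every finite map $\phi$,*
$$\hat\alpha_n(\phi)=O(t_n^{-s(\phi)}),\qquad \hat\alpha_n(\phi)=O(t_n^{-s(\phi^{-1})}).\tag{2.2}$$
*Then $a=(a_r)\in\mathcal A_m^d$, and $\alpha_n\to a$ strongly in every $H_k$.*

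*Proof.* The first assertion follows from (2.1).

By conjugation into $V_{m+2k}$, the bounds (2.2) are uniform over $k$-dimensional maps in $V_n$. For a given $\xi$, there are $O(t_n^j)$ embeddings $\xi'$ into $V_n$ with $s(\xi'\xi^{-1})=j$. So the columns of $\alpha_n$ on $H_{k,n}$ have uniformly bounded $\ell^1$-norms, and likewise the rows. By Schur's test, the operator norms on $H_{k,n}$ are bounded in $n$.

The stabilizer in $G_n$ of any embedding $V_k\to V$ is the pointwise stabilizer of a subspace of $V_n$ of dimension at most $k$. Thus, as a $G_n$-module, $H_k$ is an orthogonal sum of copies of the $H_{j,n}$ with $j\le k$. So the norms on $H_k$ are bounded too.

It remains to check convergence on each basis vector. In its column, the finitely many balanced entries converge to those of $a$. The other entries tend to zero uniformly and have bounded $\ell^1$-norm, so they tend to zero in $\ell^2$. ∎

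## 3. Wreath products

**Lemma 3.** *In case (W), condition (2.2) follows from the other hypotheses of Lemma 2.*

*Proof.* We show by induction on $j$ that $\hat\alpha_n(\phi)=O(n^{-j})$ whenever $s(\phi)\ge j$. The case $j=0$ holds by hypothesis.

Let $j\ge1$ and let $A$ be the domain of $\phi$. Choose $v\in A$ with $\phi v\notin A\cup V_m$. Let $\phi_0$ be the restriction of $\phi$ to $A\setminus vG$, and let $\phi_b$ extend $\phi_0$ by $v\mapsto b$. Since $\alpha_n$ is supported on everywhere defined maps,
$$\hat\alpha_n(\phi_0)=\sum_{b\in V_n\setminus\operatorname{im}\phi_0}\hat\alpha_n(\phi_b).$$
The map $\phi_0$, and the finitely many $\phi_b$ with $b\in A\cup V_m$, have $s\ge j-1$. The other $|G|n-O(1)$ maps $\phi_b$ are $K_{m,n}$-conjugate to $\phi$. This gives the induction step.

For the second bound in (2.2), apply the same argument to $\alpha_n^*$. ∎

Say that $\gamma$ *fixes the index* $j$ if it is defined and equal to the identity on $\{j\}\times G$. Otherwise it *moves* $j$. Let $\varepsilon_j$ be the partial identity that omits the index $j$.

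Fix $D\ge0$. Let $\mathcal A_m^{(D)}\subset\mathcal A_m$ consist of the sequences supported on those $\gamma$ for which
$$\#\{j>m:\gamma\text{ moves }j\}+\operatorname{cork}\gamma\le D.$$
This condition is preserved by truncation.

Put $K=K_{m,m+D}$, and let $R=R(D)$ be the centralizer of $K$ in $\mathbb C[G_{m+D}]$. For $0\le k\le D$, let $e_k$ be the averaging idempotent of the subgroup $K_{m+k,m+D}$. The *level* of an irreducible representation of $K$ is the least $k$ for which $e_k$ acts by a nonzero operator. Let $z_k\in\mathbb C[K]$ be the central idempotent that selects the representations of level $k$. Then $R=\bigoplus_k z_kR$.

For $n\ge m+D$, let $\operatorname{Av}_n$ denote averaging over $K_{m,n}$-conjugation. Our approximating sequences are
$$\Lambda_n(x)=\sum_{k=0}^Dn^k\operatorname{Av}_n(z_kx),\qquad x\in R.\tag{3.1}$$

**Proposition 4.** *The strong limit $\Lambda(x)=\lim_n\Lambda_n(x)$ exists, and $\Lambda:R(D)\to\mathcal A_m^{(D)}$ is a linear bijection.*

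*Proof.* Let $y\in\mathbb C[\Gamma_{m+k}]$, and let $I\subset\{m+1,\dots,n\}$ have $k$ elements. Let $y[I]\in\mathbb C[\Gamma_n]$ be obtained by relabelling $m+1,\dots,m+k$ increasingly as $I$ and extending by the identity. As with the elements $\Delta$ of [MO], put
$$\Delta(y)_n=\sum_{|I|=k}y[I].$$
Let $Y_k$ be the space of those $y\in\mathbb C[\Gamma_{m+k}]$ that commute with $K'=K_{m,m+k}$, have corank at most $D-k$, and satisfy
$$\varepsilon_jy=y\varepsilon_j=0\qquad(m<j\le m+k).$$

The map $\theta_{m+k}$ classifies the double cosets of $K_{m+k,m+D}$ in $G_{m+D}$. Indeed, the coset $gK_{m+k,m+D}$ records $g|_{V_{m+k}}$, and left multiplication forgets exactly the values outside $V_{m+k}$. Hence:

> **(3.2)** $\theta_{m+k}x=\theta_{m+k}(e_kxe_k)$, and $\theta_{m+k}$ maps $e_k\mathbb C[G_{m+D}]e_k$ bijectively onto the elements of $\mathbb C[\Gamma_{m+k}]$ of corank at most $D-k$.

*Step 1: the limit.* Let $x\in z_kR$. For $j<k$ we have $e_jx=0$, and so $\theta_{m+j}x=0$. The element $\operatorname{Av}_nx$ is the average of the $x[I]$ with $|I|=D$. Therefore
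$$\theta_r\operatorname{Av}_nx=\sum_{j=k}^{D}\binom{n-r}{D-j}\binom{n-m}{D}^{-1}\Delta(\theta_{m+j}x)_r .$$
By Lemmas 2 and 3, $\Lambda_n(x)$ converges strongly to
$$\Lambda(x)=\frac{D!}{(D-k)!}\,\Delta(y)\in\mathcal A_m^{(D)},\qquad y=\theta_{m+k}x.\tag{3.3}$$
In particular, $y=\Delta(y)_{m+k}$ commutes with $\Gamma_{m,m+k}$. If $k>0$, then $\theta_{m+k-1}y=0$, which says that $\varepsilon_{m+k}y\varepsilon_{m+k}=0$. It follows that $y\in Y_k$.

*Step 2: $\theta_{m+k}:z_kR\to Y_k$ is bijective.* Write $e=e_k$. If $x\in z_kR$ and $\theta_{m+k}x=0$, then $ex=exe=0$. Since $z_k\in\mathbb C[K]e\mathbb C[K]$ and $x$ commutes with $K$, we get $x=0$. So the map is injective, and it suffices to construct a linear injection $Y_k\to z_kR$.

For $m<j\le m+k$, let $f_j$ be the averaging idempotent of the subgroup of $K$ that moves only $j$ and the indices above $m+k$. As in (3.2), $egf_j$ depends only on $(\theta_{m+k}g)\varepsilon_j$.

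We claim that for each $h\in K$ there is $\tau(h)\in\mathbb C[K']$, with $\tau(1)=1$, such that
$$ehe\in\tau(h)e+\sum_j\mathbb C[K]f_j.\tag{3.4}$$
Use induction on the corank of $\theta_{m+k}h$. If it is zero, take $\tau(h)=\theta_{m+k}h$. Otherwise choose an index $j$ outside the domain of $\theta_{m+k}h$. Then $ehf_j$ is an average of elements $eh'e$ with $\theta_{m+k}h'\supset\theta_{m+k}h$, and $h'=h$ is among them. Each term either equals $ehe$ or has smaller corank. This proves (3.4).

Given $y\in Y_k$, let $\tilde y=e\tilde ye$ be its lift under (3.2). It commutes with $K'$, by uniqueness of the lift. The relations $y\varepsilon_j=\varepsilon_jy=0$ give $\tilde yf_j=f_j\tilde y=0$. Put
$$x=\frac1{|K|}\sum_{h\in K}h\tilde yh^{-1}\in R.$$
By (3.4) and its adjoint,
$$exe=\tilde y\,C,\qquad C=\frac1{|K|}\sum_{h\in K}\tau(h)\tau(h)^*.$$
Since $C\ge|K|^{-1}$, it is invertible. So $y\mapsto x$ is injective.

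For $j>k$ we have $z_je=0$, hence $z_jx=0$. If $k>0$, then $e_{k-1}x=f_{m+k}\tilde yC=0$, hence $z_jx=0$ for $j<k$ too. Thus $x\in z_kR$.

*Step 3: $\mathcal A_m^{(D)}=\bigoplus_{k\le D}\Delta(Y_k)$.* The sum is direct, because for $y\in Y_k$ we have $\Delta(y)_{m+k}=y$ and all earlier terms vanish.

Let $a\in\mathcal A_m^{(D)}$. For each $k\ge0$, with $J=\{m+1,\dots,m+k\}$, put
$$y_k=\sum_{I\subset J}(-1)^{k-|I|}a_{m+|I|}[I].$$
By inclusion–exclusion, $a_n=\sum_k\Delta(y_k)_n$. The element $y_k$ commutes with $K'$ and with each $\varepsilon_j$, $j\in J$. In $\varepsilon_jy_k\varepsilon_j$, the terms $I$ and $I\cup\{j\}$ with $j\notin I$ cancel. Hence $\varepsilon_jy_k=y_k\varepsilon_j=0$.

Suppose the support of $y_k$ contains an element $\gamma$ of corank greater than $D-k$. Choose one that fixes as few indices of $J$ as possible. If it fixes none, it comes from the term $I=J$, contrary to $a\in\mathcal A_m^{(D)}$. So it fixes some $j\in J$.

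Every other $\gamma'$ with $\gamma'\varepsilon_j=\gamma\varepsilon_j$ has corank at least that of $\gamma$ and fixes fewer indices of $J$. So $y_k(\gamma')=0$ for all such $\gamma'$, which contradicts $y_k\varepsilon_j=0$.

Thus $y_k\in Y_k$ for $k\le D$, and $y_k=0$ for $k>D$. Together with (3.3) and Step 2, this proves the proposition. ∎

### Proof of Theorem B, and of Theorem A in case (W)

For $Q\subset\{1,\dots,m\}$, let $x^Q$ be the part of $x$ supported on the elements whose moved indices in $\{1,\dots,m\}$ are exactly those in $Q$. The projection $x\mapsto x^Q$ commutes with $\theta_r$ for $r\ge m$, and with left and right multiplication by $\Gamma_{m,n}$. It therefore commutes with $\Lambda_n$ and $\Lambda$. Proposition 4 gives a bijection
$$\Lambda:\ R^d:=\bigoplus_{|Q|\le d}R(d-|Q|)^Q\longrightarrow\bigoplus_{|Q|\le d}\bigl(\mathcal A_m^{(d-|Q|)}\bigr)^Q=\mathcal A_m^d .$$

Each $K_{m,n}$-class of elements that move at most $D$ indices above $m$ meets $G_{m+D}$ in exactly one $K_{m,m+D}$-class. So $\Lambda_n:R^d\to Z_{m,n}^d$ is bijective for $n\ge m+d$. Setting $\alpha_n(a)=\Lambda_n\Lambda^{-1}a$ proves part 1. With Lemma 1, it also proves Theorem A in case (W).

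By Step 3, an element $a\in\mathcal A_m^d$ is determined by $a_{m+d}$. So the linear maps $\theta_{m+d}\Lambda_n$ on the finite-dimensional space $R^d$ converge to an injective map. Write $\alpha_n=\Lambda_n(x_n)$. If $\theta_{m+d}\alpha_n$ converges, then $x_n$ converges, and hence $\alpha_n$ converges strongly. The converse is clear. This proves part 2.

For part 3, take $G=1$, $m=0$ and $D=d$. The central idempotents $z_\nu$, $\nu\vdash d$, form a basis of $R$. By Pieri's rule, $\nu$ has level $k=d-\nu_1$, and the image of $e_k$ in it is the irreducible $S(k)$-module $\mu=(\nu_2,\nu_3,\dots)$.

Thus $y=\theta_kz_\nu$ is central and nonzero, and $y=z_\mu y=y\prod_{j\le k}(1-\varepsilon_j)$. The last product kills every noninvertible element of $\Gamma_k$. So $y$ is a nonzero multiple of $z_\mu\prod_{j\le k}(1-\varepsilon_j)$.

We compute the eigenvalue of $\Delta(y)$ on $T^\lambda$ inside $H_{\ell,\ell}$, $\ell=|\lambda|$, where all the $\varepsilon_j$ vanish. Up to a nonzero factor independent of $\lambda$, it is
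$$\ell(\ell-1)\cdots(\ell-k+1)\,\frac{\dim(\lambda/\mu)}{\dim\lambda}.$$
This equals $s^*_\mu(\lambda)$ by [OO, Theorem 8.1]. Finally, the partitions $\mu$ that arise are exactly those with $|\mu|+\mu_1\le d$. ∎

## 4. General linear groups

We prove $\mathcal A_m^d\subset\mathcal B_m^d$ in case (L). We encode the leading part of $a$ as a function on partial isomorphisms of a fixed finite space, lift that function to automorphisms, and use the lift to build an approximation.

We use one elementary fact repeatedly.

> **(∗)** If two surjections $f,f':X\to X'$ of finite-dimensional spaces agree on a subspace $U$, then $f'h=f$ for some $h\in GL(X)$ fixing $U$ pointwise.

To see this, extend a basis of $U$ first by $f$-lifts of a basis of a complement to $f(U)$, and then by vectors of $\ker f$. Do the same for $f'$, and let $h$ map the first basis to the second.

### 4.1. A normal form

Write $V_n=M\oplus W_n$, where $M=V_m$ and $W_n=\langle v_{m+1},\dots,v_n\rangle$. For a finite-dimensional space $S$, put $E=M\oplus S$, with projections $p_M$ and $p_S$.

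A *datum* $(f,T,u)$ consists of a map $f:W_n\to S$, a partial isomorphism $T$ of $E$, and a map $u:\operatorname{dom}T\to W_n$, such that
$$fu=p_S(T-1).$$
It defines a partial map $\gamma=\gamma(f,T,u)$ of $V_n$ by
$$\gamma(v,w)=\bigl(p_MT(v,fw),\ w+u(v,fw)\bigr)\qquad\text{for }(v,fw)\in\operatorname{dom}T.$$
Put $T_0=T|_{\ker u}$. Direct substitution gives $(1\oplus f)\gamma=T(1\oplus f)$ and
$$\gamma^{-1}=\gamma(f,T^{-1},-uT^{-1}),\tag{4.1}$$
$$\operatorname{Fix}\gamma=(1\oplus f)^{-1}\operatorname{Fix}T_0,\tag{4.2}$$
$$\theta_r\gamma=\gamma(f|_{W_r},T|_U,u|_U),\qquad U=u^{-1}W_r.\tag{4.3}$$
In particular $\gamma\in\Gamma_n$, and $\gamma\in G_n$ if $T\in GL(E)$. If $f$ is surjective, then $\gamma$ and $f$ determine $T$ and $u$.

Call the datum *reduced* if $f$ is surjective and $S\cap\operatorname{Fix}T_0=0$. In that case $\ker f=W_n\cap\operatorname{Fix}\gamma$. Every $\gamma\in\Gamma_n$ has a reduced datum, unique up to a unique isomorphism of $S$. Namely, take $S=W_n/(W_n\cap\operatorname{Fix}\gamma)$, let $T$ be induced by $\gamma$, and let $u$ be induced by the $W_n$-component of $\gamma-1$.

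Using the reduced datum, we define:

* the *base* of $\gamma$ as $(S,T_0)$, and its *type* as $(S,T_0,T)$, both up to isomorphisms of $S$;
* the *height* of $\gamma$ as the pair $(\dim S,\operatorname{rank}u)$, ordered lexicographically.

By (4.2), $\deg\gamma=\dim E-\dim\operatorname{Fix}T_0$. Both entries of the height are at most $\deg\gamma$.

Elements of $\Gamma_n$ of the same type are $K_{m,n}$-conjugate. Indeed, conjugation by $h\in GL(W_n)$ replaces $(f,T,u)$ by $(fh^{-1},T,hu)$. We first match the two maps $u$, which have the same kernel. We then match the two maps $f$ by (∗).

Conversely, given a base $(S,T_0)$, every $T\supset T_0$ occurs in a type in $\Gamma_n$ for all large $n$. To see this, choose $u$ with kernel $\operatorname{dom}T_0$, define $f$ on $\operatorname{im}u$ by $fu=p_S(T-1)$, and extend it to a surjection.

### 4.2. The leading part is harmonic

For a base $(S,T_0)$, put $N=\operatorname{dom}T_0$ and $e=\dim E$. Let $\mathcal T_l$ be the set of partial isomorphisms $T\supset T_0$ of $E$ with $l$-dimensional domain.

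Call a function $y$ on $\mathcal T_l$ *$k$-harmonic* if it satisfies two conditions.

* **(H)** Whenever $N\subset U\subset P$, $\dim P=l$ and $\dim U<k$, the sum of $y(T)$ over all $T$ with domain $P$, prescribed $p_MT$ and prescribed $T|_U$ is zero.
* **(H′)** The function $T\mapsto y(T^{-1})$ satisfies (H) for the base $(S,T_0^{-1})$.

**Lemma 5.** *Let $0\ne a\in\mathcal A_m^d$, and let $(\sigma,\rho)$ be the greatest height in the supports of the $a_n$. For $\gamma\in\Gamma_n$ of this height, $q^{\sigma n}a_n(\gamma)$ depends only on the type of $\gamma$. For each base with $\dim S=\sigma$, the resulting function $y$ on $\mathcal T_k$, where $k=\dim N+\rho$, is $k$-harmonic.*

*Proof.* Let $(f,T,u)$ be the reduced datum of $\gamma$. Suppose that $\gamma'\in\Gamma_{n+1}$ has height at most $(\sigma,\rho)$ and that $\theta_n\gamma'=\gamma$. Then $W_n\cap\operatorname{Fix}\gamma'=\ker f$. So $\gamma'$ has a reduced datum $(f',T',u')$ with the same $S$ and with $f'$ extending $f$.

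By (4.3), $T$ and $u$ are the restrictions of $T'$ and $u'$ to $u'^{-1}W_n$. Since $\operatorname{rank}u'\le\rho$, we get $T'=T$ and $u'=u$. There are $q^\sigma$ choices of $f'$, and all give the type of $\gamma$. Hence $a_n(\gamma)=q^\sigma a_{n+1}(\gamma')$. This proves the first assertion.

It suffices to check (H) when $U$ is a hyperplane of $P$ and the family of maps $T$ in question is nonempty. For large $n$, choose $u:P\to W_n$ with kernel $N$ and $u^{-1}W_{n-1}=U$. Choose a surjection $f:W_{n-1}\to S$ with $fu=p_S(T-1)$ on $U$. For each $T$ in the family, there is a unique extension $f_T$ of $f$ to $W_n$ that makes $(f_T,T,u)$ a datum.

The elements $\gamma(f_T,T,u)$ are distinct, and they all have the same restriction $\phi$ to $V_{n-1}$. The image of $\phi$ is not contained in $V_{n-1}$.

Conversely, suppose that $\gamma'$ lies in the support of $a_n$ and has restriction $\phi$. As before, it has a reduced datum $(f',T',u')$ with $f'$ extending $f$. Since $1\oplus f$ is onto $E$, we get $\operatorname{dom}T'=P$, $u'=u$ and $p_MT'=p_MT$. The relation $f'u=p_S(T'-1)$ then gives $T'|_U=T|_U$. So $\gamma'$ is one of the elements above.

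Therefore $q^{-\sigma n}\sum_Ty(T)$ is the coefficient of $\phi$ in $a_n1_{V_{n-1}}=1_{V_{n-1}}a_n$. This coefficient is zero, which proves (H). Inverting all partial isomorphisms and using (4.1) proves (H′). ∎

### 4.3. Lifting harmonic functions

For a function $x$ on $\mathcal T_e\subset GL(E)$, write $\hat x(T)=\sum_{g\supset T}x(g)$.

**Lemma 6.** *If $y$ is $k$-harmonic on $\mathcal T_k$, then $y=\hat x|_{\mathcal T_k}$ for some $k$-harmonic function $x$ on $\mathcal T_e$.*

*Proof. Step 1: some lift exists.* Here we use only the weaker forms of (H) and (H′) obtained by summing over $p_MT$. These survive composition with any element of $GL(E)$. So in this step we may assume $T_0=1_N$.

Let $H\subset GL(E)$ be the pointwise stabilizer of $N$. Fix a $k$-dimensional subspace $P\supset N$, and let $X$ be the set of embeddings $P\to E$ that extend $1_N$. Let $Y$ be the operator on $\mathbb C[X]$ with matrix $Y(\xi',\xi)=y(\xi'\xi^{-1})$.

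The $H$-orbit of a pair $(\xi',\xi)$ is determined by the partial isomorphism $\xi'^{-1}\xi$ of $P$. By Möbius inversion, the commutant of $H$ is spanned by the matrices
$$R_\delta(\xi',\xi)=\mathbb 1[\xi\supset\xi'\delta],$$
where $\delta\supset1_N$ runs over the partial isomorphisms of $P$.

If $\delta$ is everywhere defined, then $YR_\delta$ and $R_\delta Y$ both have matrix $y(\xi'\delta\xi^{-1})$. Otherwise, $R_\delta Y=0$ by (H) and $YR_\delta=0$ by (H′). By the double commutant theorem, $Y$ is the image of some $x\in\mathbb C[H]$. This says that $\hat x=y$ on $\mathcal T_k$.

*Step 2: the lift can be made harmonic.* Return to the original $T_0$. Let $L$ be the group of all $h\in GL(E)$ that satisfy $p_Mh=p_M$ and fix $\operatorname{im}T_0$ pointwise. It acts on each $\mathcal T_l$ by left multiplication. It preserves each set $\mathcal O$ of maps $T$ with prescribed domain and prescribed $p_MT$.

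For $U\supset N$ with $\dim U<k$, let $X_U$ be the set of embeddings $U\to E$ that extend $T_0$. Call an irreducible representation of $L$ *small* if it occurs in some $\mathbb C[X_U]$. The sums in (H) define $L$-maps $\mathbb C[\mathcal O]\to\mathbb C[X_U]$. So any function without small components satisfies (H).

We claim that $y$ has no small components. Consider an $L$-map $\mathbb C[\mathcal O]\to\mathbb C[X_U]$ with matrix $\kappa(\eta,T)$, where $\mathcal O\subset\mathcal T_k$. Suppose that $T,T'\in\mathcal O$ satisfy $\eta^{-1}T=\eta^{-1}T'$. Then some $h\in GL(E)$ has $h\eta=\eta$ and $hT=T'$. The surjections $p_Mh$ and $p_M$ agree on $\operatorname{im}\eta+\operatorname{im}T$. So by (∗) we may choose $h\in L$.

Hence, for fixed $\eta$, the entry $\kappa(\eta,T)$ depends only on $\eta^{-1}T$. It is therefore a linear combination of the functions $\mathbb 1[T\supset\eta\delta]$, where $\delta\supset1_N$ is a partial injection into $U$. Each such $\delta$ has domain of dimension less than $k$. By (H), the $L$-map kills $y|_{\mathcal O}$. This proves the claim.

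The same reasoning applies to (H′), with the analogous group $L'$ that fixes $N$ and acts on the right. The actions of $L$ and $L'$ commute, and $x\mapsto\hat x$ is equivariant for both. Remove from the function $x$ of Step 1 its small components for $L$ and for $L'$. The result is $k$-harmonic and still maps to $y$. ∎

### 4.4. Proof of Theorem A in case (L)

Let $a$ and $(\sigma,\rho)$ be as in Lemma 5. Fix a base $(S,T_0)$ for which $y\ne0$. Then $e-\dim\operatorname{Fix}T_0\le d$. With $x$ from Lemma 6, define
$$\alpha_n=|S|^{-n}q^{-n(e-k)}\sum x(g)\,\gamma(f,g,u).\tag{4.4}$$
The sum is over all data on $W_n$ with $g\in\mathcal T_e$ and $\ker u=N$. We do **not** require $f$ to be surjective. The sum is $K_{m,n}$-invariant, so $\alpha_n\in Z_{m,n}^d$ by (4.2). We check the hypotheses of Lemma 2.

*A count.* Fix $r\ge m$, a map $f_0:W_r\to S$, and a map $u$ as in (4.4). Put $U=u^{-1}W_r$ and $j=\dim U$. The map $f_0$ extends to a datum $(f,g,u)$ if and only if
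$$p_S(g-1)=f_0u\quad\text{on }U.\tag{4.5}$$
In that case there are $|S|^{n-r-e+j}$ extensions, a number independent of $g$.

*Convergence of truncations.* A given map $U\to W_r$ with kernel $N$ has
$$\prod_{i=0}^{e-j-1}(q^{n-m}-q^{r-m+i})$$
extensions $u$ with $u^{-1}W_r=U$. By (4.3), $\theta_r\alpha_n$ is therefore a sum over the data $(f_0,T,u_0)$ on $W_r$ with $T\supset T_0$ and $\ker u_0=N$. For $T\in\mathcal T_j$, the datum contributes
$$(1+o(1))\,|S|^{-r}|E|^{j-e}\,q^{n(k-j)}\,\hat x(T)\,\gamma(f_0,T,u_0).$$
The terms with $j<k$ vanish by (H), and those with $j>k$ tend to zero. Hence
$$\theta_r\alpha_n\longrightarrow b_r=|S|^{-r}|E|^{k-e}\sum_{\substack{(f_0,T,u_0)\\ T\in\mathcal T_k,\ \ker u_0=N}}y(T)\,\gamma(f_0,T,u_0).\tag{4.6}$$

*The bounds (2.2).* Let $\phi:A\to B$ be a finite map, and put $s=s(\phi)$. After conjugating by $K_m$, we may assume $A+M=V_r$.

Whether $\gamma(f,g,u)$ extends $\phi$ depends only on $u$, $f_0=f|_{W_r}$ and $p_Mg$. When these are fixed, (4.5) prescribes $g|_U$. So by (H), the total contribution of $u$ to $\hat\alpha_n(\phi)$ is zero if $j<k$. By the count above, it is $O(q^{-n(e-k)})$ in any case, uniformly in $u$.

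A contribution also requires $B\subset V_r+\operatorname{im}u$. The space $V_r+\operatorname{im}u$ then has dimension $e-j-s$ over the fixed space $V_r+B$. This leaves $O(q^{n(e-j-s)})$ choices of $u$. Summing over $j\ge k$ gives
$$\hat\alpha_n(\phi)=O(q^{-ns}).$$
By (4.1), inverting every group element in (4.4) gives a sum of the same form for the base $(S,T_0^{-1})$. So (H′) gives the other bound in (2.2).

Lemma 2 now shows that $b=(b_r)$ lies in $\mathcal B_m^d\cap\mathcal A_m^d$.

*Induction on height.* In (4.6), the terms with $f_0$ not surjective have first height coordinate less than $\sigma$. The other terms are reduced data. They give exactly the elements $\gamma\in\Gamma_r$ of height $(\sigma,\rho)$ whose base is isomorphic to $(S,T_0)$. Each such $\gamma$ occurs $|\operatorname{Aut}(S,T_0)|$ times, and each time $y(T)=|S|^ra_r(\gamma)$.

Thus a scalar multiple of $b$ matches the part of $a$ with this height and this base, and has no other terms of height $(\sigma,\rho)$ or greater. Subtract these multiples for the finitely many bases that occur. What remains is an element of $\mathcal A_m^d$ that is zero or has smaller greatest height.

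There are finitely many possible heights, so induction gives $a\in\mathcal B_m^d$. With Lemma 1, this completes the proof of Theorem A. ∎

## 5. Proof of Theorem C

The elements of $\mathcal A_0$ are central in $\mathcal A$. Conversely, a central element commutes with $G_\infty=K_0$, so the argument of Lemma 1 places it in $\mathcal A_0$. By Theorem A, the center of $\mathcal B$ is $\mathcal B_0$.

We use the following classical facts ([Ze]; [Ma, Chapter IV], where the partitions are transposed).

* Under parabolic induction, the Grothendieck groups of the $G_n$ form a tensor product of rings of symmetric functions, one for each $\varphi$.
* The irreducible representations are the products $s_\lambda=\prod_\varphi s_{\lambda(\varphi)}$.
* The map $\omega(\chi)=\dim\chi/\prod_{i=1}^n(q^i-1)$, for $\chi$ a representation of $G_n$, is a ring homomorphism. In the factor $\varphi$ it satisfies $\omega(h_l)=\prod_{i=1}^l(q_\varphi^i-1)^{-1}$.

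*Step 1: central elements for finite $n$.* Let $A\subset V_n$ have dimension $\|\mu\|$. Inflate the representation $\mu$ of $GL(A)$ to the group $\{g\in G_n:(g-1)V_n\subset A\}$, and take its central idempotent. The sum of these idempotents over all $A$ lies in $Z_{0,n}^{\|\mu\|}$. Taking traces shows that its eigenvalue on $\lambda$ is $\omega(s_{\lambda/\mu})/\omega(s_\lambda)$, up to a nonzero factor independent of $\lambda$.

Suppose that $\mu$ is supported at a single $\varphi$. Put
$$t=q_\varphi,\qquad l_i=\lambda_i(\varphi)+n-i,\qquad P_b(X)=\prod_{i=0}^{b-1}(Xt^{-i}-1).$$
Then $\omega(h_{l-b})=\omega(h_l)P_b(t^l)$ for all $l,b\ge0$. The Jacobi–Trudi formula gives
$$\frac{\omega(s_{\lambda/\mu})}{\omega(s_\lambda)}=\frac{\det[P_{\mu_j(\varphi)+n-j}(t^{l_i})]_{i,j\le n}}{\det[P_{n-j}(t^{l_i})]_{i,j\le n}}.$$
This is a known $q$-analogue of a shifted Schur polynomial; compare [Ok]. It is a symmetric polynomial in the $t^{l_i}$ whose top component is a nonzero multiple of the Schur polynomial $s_{\mu(\varphi)}$.

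So, for large $n$, these ratios with $|\mu(\varphi)|\le k$ span the symmetric polynomials of degree at most $k$. Hence some element of $Z_{0,n}^{kd_\varphi}$ has eigenvalue $\mathsf e_{k,\varphi}(\lambda)$ on every $\lambda\in\widehat{G_n}$.

*Step 2: passing to the limit.* Let $\lambda[n]$ be obtained by adding a first row of length $n-\|\lambda\|$ to $\lambda(\mathbf 1)$. Suppose that $\alpha_n\in Z_{0,n}^d$ has eigenvalues on $\lambda[n]$ tending to $F(\lambda)$, for every $\lambda$. We claim that $\alpha_n\to F$ strongly.

We have
$$H_{k,n}=\bigoplus_{\|\lambda\|=k}(s_\lambda h_{n-k})\otimes\lambda^*,$$
with $h_{n-k}$ taken in the factor $\mathbf 1$. By Pieri's rule, for $n\ge2k$, the product $s_\lambda h_{n-k}$ is $s_{\lambda[n]}$ plus boundedly many $s_{\mu[n]}$ with $\|\mu\|<k$. So the norms of $\alpha_n$ on $H_{k,n}$ are bounded. As in Lemma 2, they are then bounded on $H_k$.

Each of these $\mu[n]$ occurs in $H_{\|\mu\|,n}$, so it has dimension at most $q^{n(k-1)}$. On the other hand, $\dim H_{k,n}\sim q^{nk}$. Since $G_n$ is transitive on the basis of $H_{k,n}$, the projection of each basis vector onto the sum of these lower components has squared norm $O(q^{-n})$. On the orthogonal complement in $H_{k,n}$, the operator $\alpha_n-F$ tends to zero in norm. This proves the claim.

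For $\varphi\ne\mathbf 1$ we have $\mathsf e_{k,\varphi}(\lambda[n])=F_{k,\varphi}(\lambda)$. For $\varphi=\mathbf 1$, the defining product gives
$$q^{k-n}\,\mathsf e_{k,\mathbf 1}(\lambda[n])=F_{k,\mathbf 1}(\lambda)+q^{-n}\,\mathsf e_{k,\mathbf 1}(\lambda).$$
Degrees are subadditive. So every monomial of degree at most $d$ in the $F_{k,\varphi}$ lies in $\mathcal B_0^d$.

*Step 3: algebraic independence.* Restrict to those $\lambda$ that are supported on a finite set $\Phi\ni\mathbf 1$ and have at most $r$ rows in each partition. The points $(q_\varphi^{\lambda_i(\varphi)-i})_{i\le r,\,\varphi\in\Phi}$ are Zariski dense. So the elementary symmetric polynomials $c_{k,\varphi}$, $1\le k\le r$, in each group of coordinates are algebraically independent. They are related to the $\mathsf e_{k,\varphi}$ by a unitriangular affine substitution.

The field generated by the $F_{k,\varphi}$ with $k\le r$ and $\varphi\in\Phi$ therefore contains every $c_{k,\varphi}$ with $(k,\varphi)\ne(r,\mathbf 1)$. It also contains $q^{\|\lambda\|}$, which is a constant multiple of $\prod_\varphi c_{r,\varphi}$. So it contains $c_{r,\mathbf 1}$ as well. Its transcendence degree is thus $r|\Phi|$, which is the number of generators.

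*Step 4: dimension and separation.* Apply §4.1 with $m=0$. The type of an element of $G_n$ of degree $j$ is a conjugacy class of $G_j$, and it determines the element up to conjugacy. So
$$\dim Z_{0,n}^d\le\sum_{j\le d}|\widehat{G_j}|.$$
Sequences with linearly independent limits are eventually linearly independent, so the same bound holds for $\dim\mathcal B_0^d$.

Now $\sum_j|\widehat{G_j}|z^j=\prod_{\varphi}\prod_{k\ge1}(1-z^{kd_\varphi})^{-1}$. So the bound equals the number of monomials of degree at most $d$ in the $F_{k,\varphi}$. By Steps 2 and 3, these monomials form a basis of $\mathcal B_0^d$.

Finally, $F_{1,\mathbf 1}=q^{-\|\lambda\|}$ never vanishes. So the values $F_{k,\varphi}(\lambda)$ determine the entire functions $\sum_k\mathsf e_{k,\varphi}(\lambda)z^k$, whose zeros determine $\lambda$. ∎
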